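\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{abctheorem}{Theorem}
\renewcommand{\theabctheorem}{\Alph{abctheorem}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\e}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The correlation measures of Legendre symbol sequences]{The correlation measures of Legendre symbol sequences: asymptotic behaviour and minimum values}
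\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11K45; Secondary 11L40, 11T23, 14F20}

\begin{abstract}
The standard pseudorandom binary sequences in the theory of Mauduit and S\'ark\"ozy consist of the Legendre symbols of the values of a polynomial modulo a prime $p$. Their correlation measures are known to be $O(\sqrt p\log p)$. We determine the true size for a typical polynomial: if the degree $d$ is even and exceeds $32(r+1)$, then the correlation measure of order $r$ is asymptotic to $(4dr/\pi^2)\sqrt p\log\log p$. These sequences are therefore far less correlated than random ones. As a consequence, the minimum of the correlation measure of any fixed even order over sequences of length $n$ is determined up to a factor $O(\log\log n)$. The main ingredient is a vanishing theorem for the cohomology attached to a product of Weil sums, which is uniform in the number of factors.
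\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A_n=(a_1,\dots,a_n)\in\{-1,1\}^n$. The \emph{correlation measure of order $r$} of $A_n$, introduced by Mauduit and S\'ark\"ozy~\cite{MS}, is
\[
C_r(A_n)=\max_{0\le u_1<\cdots<u_r<n}\;\max_{1\le m\le n-u_r}\Bigg\lvert\sum_{j=1}^m a_{j+u_1}\cdots a_{j+u_r}\Bigg\rvert .
\]
Its order of magnitude for random sequences was found by Alon, Kohayakawa, Mauduit, Moreira, and R\"odl~\cite{AKMMR2}, and Schmidt obtained the asymptotic formula.

\begin{abctheorem}[{\cite[Theorem~1.1]{Schmidt}}]\label{thmA}
Let $a_1,a_2,\dots$ be independent uniform signs and fix $r\ge2$. Then almost surely $C_r(A_n)\sim\sqrt{2(r-1)\,n\log n}$.
\end{abctheorem}

The measure was designed to assess arithmetic constructions, and for these much less is known. The most studied construction is the following. Let $p$ be an odd prime, let $\chi$ be the Legendre symbol modulo $p$, and let $f\in\F_p[x]$. Define $A_p(f)=(a_1,\dots,a_p)$ by
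\[
a_j=\chi(f(j))\quad\text{if $f(j)\ne0$},\qquad a_j=1\quad\text{otherwise}.
\]
The case $f(x)=x$ was treated in~\cite{MS}, and the general case by Goubin, Mauduit, and S\'ark\"ozy.

\begin{abctheorem}[\cite{GMS}]\label{thmB}
Fix $d\ge1$ and $r\ge2$. If $p$ is sufficiently large and $f$ is squarefree of degree $d$, then $C_r(A_p(f))<10dr\sqrt p\log p$.
\end{abctheorem}

This bound is larger than the value in Theorem~\ref{thmA}, so it does not decide whether these sequences are better or worse than random ones. The difficulty of finding the asymptotic behaviour of $C_r$ for specific sequences is emphasised in~\cite[Section~1]{Schmidt}. Our main result finds it for almost all polynomials of any sufficiently large even degree.

\begin{theorem}\label{thm:main}
Fix $r\ge2$ and an even integer $d>32(r+1)$. Let $f$ be drawn uniformly from the monic polynomials of degree $d$ over $\F_p$. Then, as $p\to\infty$,
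\[
\frac{C_r(A_p(f))}{\sqrt p\,\log\log p}\to\frac{4dr}{\pi^2}\quad\text{in probability}.
\]
\end{theorem}

The harder half is the upper bound. It needs no parity assumption, and it fails only for a very small proportion of the polynomials.

\begin{theorem}\label{thm:upper}
Fix $r\ge2$, $d>32(r+1)$, and $\e>0$. Let $f$ be drawn uniformly from the monic polynomials of degree $d$ over $\F_p$. Then, for all sufficiently large $p$,
\[
\Pr\Big[C_r(A_p(f))>\Big(\frac{4dr}{\pi^2}+\e\Big)\sqrt p\,\log\log p\Big]\le p^{\,r+1-d/32}.
\]
\end{theorem}

Partial sums in algebraic families have been studied by Kowalski and Sawin~\cite{KS} and by Autissier, Bonolis, and Lamzouri~\cite{ABL}. We follow~\cite{ABL} in bounding the low frequencies of a Fourier expansion trivially and the high frequencies by moments; the scale $\sqrt p\log\log p$ and the constant $4/\pi^2$ also occur there. The moments in~\cite{ABL} come from Deligne's equidistribution theorem, whose error term saves a factor $p^{1/2}$. That is not enough here, because $C_r$ is a maximum over about $p^{r-1}$ patterns of shifts. Our key result, Proposition~\ref{pro:products}, saves a power of $p$ that grows with $d$, however large the order of the moment. The method requires $d$ to be large compared with $r$, and it says nothing about $f(x)=x$.

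Theorem~\ref{thm:upper} is deduced from Proposition~\ref{pro:products} in Section~\ref{sec:upper}. The proposition is proved in Section~\ref{sec:products}, and Theorem~\ref{thm:main} in Section~\ref{sec:lower}.

Our second subject is the minimum of $C_r$ over all sequences of length $n$. For odd $r$ the minimum is $1$, while for even $r$ the following is known.

\begin{abctheorem}[{\cite[Theorem~1.1]{AKMMR1}}]\label{thmC}
If $r$ is even and $2\le r\le n$, then $C_r(A_n)>\sqrt{\frac12\lfloor n/(r+1)\rfloor}$ for all $A_n\in\{-1,1\}^n$.
\end{abctheorem}

A short proof from the Welch bound is given in~\cite{Schmidt}. For $r=2$ the order $\sqrt n$ is attained, as follows from recent work of Kasugai~\cite[Theorem~1.2]{Kasugai} on maximal-length shift register sequences. (Theorem~1.5 of the same paper gives $C_2(A_p(x))\gg\sqrt p\log\log p$.) These shift register sequences have very large correlations of higher order. For even $r\ge4$ we know of no published upper bound of smaller order than the $\sqrt{n\log n}$ of Theorem~\ref{thmA}. Theorem~\ref{thm:upper} leaves only a factor $\log\log n$.

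\begin{theorem}\label{thm:minupper}
Fix $r\ge2$. For every sufficiently large $n$ there exists $A_n\in\{-1,1\}^n$ such that
\[
C_k(A_n)\le13k(r+2)\sqrt n\,\log\log n\quad\text{for all $k$ with $2\le k\le r$}.
\]
\end{theorem}

We do not know whether this factor can be removed. Finally, the bound in Theorem~\ref{thmC} decreases with $r$, and we replace it by one that increases.

\begin{theorem}\label{thm:minlower}
If $r$ is even and $4\le r\le2^{-26}n$, then $C_r(A_n)\ge\sqrt{rn}/12$ for all $A_n\in\{-1,1\}^n$.
\end{theorem}

A bound of this order was known for $\max\{C_2,C_4,\dots,C_r\}$, see~\cite{AKMMR1} and~\cite[Theorem~1.3]{Schmidt}. Theorems~\ref{thm:minupper} and~\ref{thm:minlower} are proved in Section~\ref{sec:min}.

\section{Typical upper bound}\label{sec:upper}

Until the end of Section~\ref{sec:lower}, the integers $d$ and $r$ are fixed, $R=dr$, and $f$ is a uniformly random monic polynomial of degree $d$ over $\F_p$. Implied constants may depend on $d$, $r$, and $\e$. Write $e(y)=e^{2\pi iy}$ and $\psi(x)=e(x/p)$. The letter $D$ always denotes an $r$-element subset of $\F_p$, and we put
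\[
f_D(x)=\prod_{u\in D}f(x+u),\qquad X_D(h)=\frac1{\sqrt p}\sum_{x\in\F_p}\chi(f_D(x))\psi(hx).
\]
Then $X_D(-h)=\overline{X_D(h)}$. Weil's bound gives $\abs{X_D(h)}\le R$, unless $h=0$ and $f_D$ is a square.

\begin{proposition}\label{pro:products}
Let $m$ be a positive integer with $16m\le d$. There is a constant $K=K(d,r)$ with the following property. Let $p>K$ and $k>4m$, and let $h_1,\dots,h_k$ be integers whose absolute values are nonzero, distinct, and have sum less than $p$. Then, for every $D$,
\[
\big\lvert\E[X_D(h_1)\cdots X_D(h_k)]\big\rvert\le K^kp^{-(m-1)/2}.
\]
\end{proposition}

Since the frequencies must be distinct, we use elementary symmetric polynomials in place of powers. The next lemma makes this possible; related inequalities appear in~\cite{GY}.

\begin{lemma}\label{lem:symmetric}
Let $y_1,\dots,y_n$ be real numbers with sum $S$ and elementary symmetric polynomials $E_j$. Let $k\ge2$ be even, and let $\theta>0$ satisfy $4k\max\abs{y_i}\le\theta$ and $8k\sum y_i^2\le\theta^2$. Then
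\[
k!\,E_k\ge(S/2)^k-(4\theta)^k.
\]
\end{lemma}

\begin{proof}
Put $M=\max\abs{y_i}$ and $V=\sum y_i^2$. We may assume that $S\ge0$. For complex $z$ we have $\prod\abs{1+zy_i}\le\exp(\abs zS+\abs z^2V/2)$. If $S\le\theta$, this is at most $3^k$ on the circle $\abs z=k/\theta$. Cauchy's estimate then gives $k!\abs{E_k}\le(3\theta)^k$, which suffices.

If $S>\theta$, we show by induction that $jE_j\ge SE_{j-1}/2>0$ for $1\le j\le k$. The induction hypothesis gives $0<E_{j-i}\le(2k/S)^{i-1}E_{j-1}$ for $2\le i\le j$. Hence, by Newton's identities,
\[
\abs{jE_j-SE_{j-1}}\le\sum_{i=2}^jVM^{i-2}E_{j-i}\le\frac{4kV}SE_{j-1}\le\frac S2E_{j-1}.
\]
This completes the induction and gives $k!\,E_k\ge(S/2)^k$.
\end{proof}

We now show that the high frequencies are negligible for all shifts and all intervals at once.

\begin{lemma}\label{lem:truncation}
Let $d>32(r+1)$, let $0<\e<1$, and put $L_0=\lceil(\log p)^{1+\e}\rceil$. For large $p$, with probability at least $1-p^{r+1-d/32}$, we have
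\begin{equation}\label{eqn:truncation}
\frac1{\sqrt p}\sum_{a<j\le b}\chi(f_D(j))=\frac2\pi\sum_{h=1}^{L_0}\frac{\sin(\pi h\gamma)}h\re\big(X_D(h)e(-h\mu)\big)+O(1)
\end{equation}
for all $D$ and all integers $0\le a<b\le p$, where $\gamma=(b-a)/p$ and $\mu=(a+b+1)/(2p)$.
\end{lemma}

\begin{proof}
The probability that $f$ is a square is at most $p^{-d/2}$. If $f$ is not a square, then neither is any $f_D$. To see this, choose a coset of $\F_p$ in $\Fb_p$ that contains roots of $f$ of odd multiplicity, and translate these roots to a set $\Xi\subseteq\F_p$. By Dirichlet's approximation theorem, after a common dilation, $\Xi$ and $D$ are represented by integers in $(-p/4,p/4)$. Then $\max\Xi-\min D$ has a unique representation in $\Xi-D$ modulo $p$, and so yields a root of $f_D$ of odd multiplicity. We may therefore assume that $X_D(0)=O(1)$ for all $D$.

Put $\alpha=(a+\frac12)/p$ and $\beta=(b+\frac12)/p$. Expand the indicator function of $(\alpha,\beta)$ modulo $1$ in a Fourier series and truncate it at $\abs h\le p^{2/3}$. The errors at the points $j/p$ sum to $O(p^{1/3}\log p)$. So the left hand side of~\eqref{eqn:truncation} equals
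\[
\sum_{1\le h\le p^{2/3}}\frac1{\pi h}\im\Big(X_D(h)\big(e(-h\alpha)-e(-h\beta)\big)\Big)+O(1).
\]
Since $e(-h\alpha)-e(-h\beta)=2i\sin(\pi h\gamma)e(-h\mu)$, the terms with $h\le L_0$ give the sum in~\eqref{eqn:truncation}. Put $m=\lfloor d/16\rfloor$ and $y_h=\im(X_D(h)e(-h\alpha))/h$. We claim that, uniformly in $D$ and $\alpha$,
\begin{equation}\label{eqn:tail}
\Pr\Bigg[\bigg\lvert\sum_{L_0<h\le p^{2/3}}y_h\bigg\rvert>1\Bigg]\le p^{-(m-1)/2+o(1)}.
\end{equation}
Translating $D$ has the same effect as translating $\alpha$, so at most $p^r$ pairs $(D,\alpha)$ need to be considered. As $(m-1)/2\ge(d-31)/32$, the lemma follows from~\eqref{eqn:tail} and the union bound.

To prove~\eqref{eqn:tail}, let $L$ run through the numbers $L_0,L_0^2,L_0^4,\dots$ below $p^{2/3}$, and let $S_L$ be the sum of $y_h$ over $L<h\le\min(L^2,p^{2/3})$. Let $k$ be the least even integer with
\[
k\ge\frac{5m}\e\cdot\frac{\log p}{\log L}.
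\]
Then $4m<k\le\log p$ for large $p$. Lemma~\ref{lem:symmetric} applies to the terms of $S_L$ with $\theta=4R\sqrt{k/L}\le4RL^{-\e/4}$. Each $y_h$ is a linear combination of $X_D(h)$ and $X_D(-h)$ with coefficients of modulus $1/(2h)$, and the sum of $1/h$ over our range is at most $\log L$. Thus Proposition~\ref{pro:products} gives $\E[k!\,E_k]\le(K\log L)^kp^{-(m-1)/2}$. By Markov's inequality,
\[
\Pr\big[\abs{S_L}>1/\log L\big]\le(2K\log^2L)^k\,p^{-(m-1)/2}+(8\theta\log L)^k.
\]
Since $L\ge\log p$, we have $(2K\log^2L)^k=p^{o(1)}$ uniformly in $L$. The last term is at most $L^{-\e k/5}\le p^{-m}$ for large $p$. There are $O(\log\log p)$ values of $L$, and the sum of $1/\log L$ over them is less than $1$. This proves~\eqref{eqn:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every sum in the definition of $C_r(A_p(f))$ differs by at most $R$ from a sum of $\chi(f_D(j))$ over an interval. From
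\[
\abs{\sin\pi y}=\frac2\pi-\frac4\pi\sum_{n\ge1}\frac{\cos2\pi ny}{4n^2-1}
\]
and Young's classical inequality $\sum_{h=1}^L\cos(hy)/h\ge-1$, we obtain
\[
\sum_{h=1}^L\frac{\abs{\sin\pi h\gamma}}h\le\frac2\pi(\log L+2)
\]
for all real $\gamma$. Hence the right hand side of~\eqref{eqn:truncation} has modulus at most $(4R/\pi^2)(1+\e)\log\log p+O(1)$. Since $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{Expected values of products}\label{sec:products}

This section proves Proposition~\ref{pro:products}. We express the expectation as a trace on cohomology, compute that cohomology by a cell complex over $\C$, and show that it vanishes in the highest degrees.

The cells are a variant of those of Fox and Neuwirth~\cite{FN}, which were applied to counting problems over finite fields in~\cite{ETW}. The induction in Lemma~\ref{lem:uniform} is modelled on the homological stability argument of Ellenberg, Venkatesh, and Westerland~\cite{EVW}; see~\cite{ES} and~\cite{Ma} for other vanishing theorems in this tradition. Stable ranges that do not depend on the coefficients were obtained, for representations of arithmetic groups, by Miller, Patzt, Petersen, and Randal-Williams~\cite{MPPRW}.

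We use $\overline{\Q}_\ell$-sheaves with $\ell\ne p$, and cohomology is always geometric. Identify $\A^w$ with the space of monic polynomials $f$ of degree $w$, and let $\pi\colon\A^w\times\A^1\to\A^w$ be the projection. For $h\in\Fb_p^*$ put
\[
\cV_{D,h}=R^1\pi_!\big(\cL_{\chi(f_D(x))}\otimes\cL_{\psi(hx)}\big),
\]
where the Kummer sheaf is extended by zero. The other direct images vanish, and for $w=d$ and $h\in\F_p^*$ the trace function is $-\sqrt p\,X_D(h)$. By~\cite{Weil2} and~\cite{Laumon1}, this sheaf is mixed of weights at most $1$, and where $f_D$ is squarefree it is lisse of rank $wr$ and pure of weight~$1$.

Sawin~\cite[Theorem~1.1]{Sawin} attaches to each complex on affine space a complexity, which bounds the sum of its compactly supported Betti numbers. It is submultiplicative under tensor products up to a factor depending only on the dimension, and it grows by a bounded factor under pullback and pushforward along polynomial maps of bounded degree. It is bounded for $\cL_\chi$ and $\cL_\psi$. Hence there is a constant $K=K(d,r)$ such that
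\begin{equation}\label{eqn:betti}
\sum_j\dim H^j_c(\A^d,\cF)\le K^k
\end{equation}
whenever $\cF$ is a tensor product of $k$ sheaves $\cV_{D,h}$, each possibly twisted by the pullback of $\cL_\psi$ along an affine function.

Call pairs $(D_1,h_1),\dots,(D_n,h_n)$ with $h_i\in\Fb_p^*$ \emph{unrelated} if, for all $i\ne j$, either $D_i=D_j$ and $h_i\ne\pm h_j$, or $D_i$ is not a translate of $D_j$.

\begin{lemma}\label{lem:monodromy}
Let $w\ge9$ and $p>r$, and let the pairs $(D_i,h_i)$ be unrelated. On the open subset of $\A^w$ where all $f_{D_i}$ are squarefree, the geometric monodromy group of $\bigoplus_i\cV_{D_i,h_i}$ contains $\prod_i\mathrm{SL}_{wr}$.
\end{lemma}

We now construct the cell complex. Fix $h_1,\dots,h_k$ as in Proposition~\ref{pro:products}, and suppose that
\begin{equation}\label{eqn:small}
\text{$D$ is represented by integers $u$ with $\abs u<p/(2d)$.}
\end{equation}
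We identify $D$ with this set of integers. For $w\ge0$ and $T\subseteq\{1,\dots,k\}$, take coordinates $t_1,\dots,t_w$ and $x_s$ for $s\in T$, and put
\[
\Delta=\prod_{l=1}^w\prod_{s\in T}\prod_{u\in D}(x_s+u-t_l),\qquad W=\sum_{s\in T}h_sx_s.
\]
Let $Z_{w,T}$ be the complement of $\{\Delta=0\}$ in $\C^w\times\C^T$, and let $\cL$ be the local system of $\Q$-vector spaces spanned by $\sqrt\Delta$. The symmetric group $\fS_w$ permutes the $t_l$ and fixes $\Delta$, so it acts on $Z_{w,T}$ and on $\cL$.

Given a point of $Z_{w,T}$, group its coordinates by their imaginary parts into \emph{levels}, ordered from bottom to top. If a level consists of $b$ of the $t_l$ and the $x_s$ with $s\in T'$, then its real parts lie in a \emph{chamber}, that is, a component of the real locus of $Z_{b,T'}$. Prescribing $n$ levels and their chambers defines a relatively open convex \emph{cell} of dimension $w+\abs T+n$. The cells partition $Z_{w,T}$, and the closure of a cell is a union of cells, obtained by merging adjacent levels.

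Call a cell \emph{admissible} if $\re W$ is bounded below on it. This holds if and only if the corresponding linear form is bounded below on each of its chambers. The admissible cells form a closed subset $Z^{\mathrm{ad}}$. For sufficiently negative $c$, the set $\{\re W\ge c\}$ contains $Z^{\mathrm{ad}}$. It meets every other cell in a set homeomorphic to a closed half-space, which has no compactly supported cohomology. Therefore
\begin{equation}\label{eqn:halfspace}
H^*_c(Y\cap\{\re W\ge c\},\cL)=H^*_c(Y\cap Z^{\mathrm{ad}},\cL)
\end{equation}
for every closed union of cells $Y$.

Let $B_{w,T}$ be the $\fS_w$-coinvariants of the cellular cochain complex that computes $H^*_c(Z^{\mathrm{ad}},\cL)$. Give a cell with $n$ levels the \emph{degree} $w-n$, so that the differential $\partial$ lowers the degree by one and
\begin{equation}\label{eqn:homology}
H_i(B_{w,T})\cong H_c^{2w+\abs T-i}(Z_{w,T}\cap\{\re W\ge c\},\cL)^{\fS_w}.
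\end{equation}
We call $w$ the \emph{weight} and $T$ the \emph{label}, and write $B=\bigoplus B_{w,T}$. Let $G_{b,T}\subseteq B_{b,T}$ be spanned by the cells with one level. Its elements are called \emph{letters}, and they have degree $b-1$.

These complexes have a product. Let $T_1$ and $T_2$ be disjoint, and consider the open subset of $Z_{w_1+w_2,T_1\cup T_2}$ on which the coordinates of $Z_{w_1,T_1}$ lie strictly below all the others. This set is also open in $Z_{w_1,T_1}\times Z_{w_2,T_2}$, and it meets each product cell in exactly one of its own cells. The factors of $\Delta$ that involve both groups of coordinates are not real there, so their principal square roots identify $\cL$ with $\cL\boxtimes\cL$. Extension by zero thus defines an associative product with $\partial(yz)=(\partial y)z\pm y\,\partial z$. It places one list of levels above another, so that
\[
B_{w,T}=\bigoplus G_{b_1,T_1}\otimes\cdots\otimes G_{b_n,T_n},
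\]
summed over $w=b_1+\dots+b_n$ and $T=T_1\sqcup\dots\sqcup T_n$. In other words, $B$ is spanned by words in the letters, and $\partial$ sends a letter to a sum of words of length two. From now on, tensor products of labelled spaces are taken over disjoint labels only, and an omitted label means the sum over all labels.

There are no letters of weight $0$, because the $h_s$ are nonzero. So all degrees are nonnegative and letters of weight $1$ are cycles. We have $G_{b,\emptyset}=0$ for $b\ge2$, since a transposition reverses the orientation of the only chamber $\mathbb{R}^b$. Finally $G_{1,\emptyset}$ is spanned by one letter, which we call $\sigma$.

The proposition rests on three lemmas about $B$. For $\lambda\in\Fb_p^*$, write $\cF_{T,\lambda}=\bigotimes_{s\in T}\cV_{D,\lambda h_s}$.

\begin{lemma}\label{lem:comparison}
Let $1\le w\le d$ and $T\ne\emptyset$.
\begin{enumerate}
\item[(i)] If $H_i(B_{w,T})=0$ for all $i<m$, then $H^j_c(\A^w,\cF_{T,\lambda})=0$ for all $j>2w-m+1$ and all $\lambda\in\Fb_p^*$.
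\item[(ii)] If $H^{2w}_c(\A^w,\cF_{T,\lambda})=0$ for all $\lambda\in\Fb_p^*$, then $H_0(B_{w,T})=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}
\item[(a)] $H_0(B_{9,T})=0$ for $T\ne\emptyset$.
\item[(b)] $H_i((B/B\sigma)_{w,T})=0$ for $i<w-\abs T$.
\item[(c)] $H_i(B_{w,T})=0$ for $i<\min(w-\abs T,\abs T/4)$.
\end{enumerate}
\end{lemma}

Parts (b) and (c) have content only when $w>\abs T$, whereas in our application $w=d$ is fixed and $\abs T$ is unbounded. The next lemma removes this restriction.

\begin{lemma}\label{lem:uniform}
If $w\ge16m$ and $\abs T>4m$, then $H_i(B_{w,T})=0$ for all $i<m$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:products}]
For large $p$, Dirichlet's theorem gives $\kappa\in\F_p^*$ such that $\kappa D$ satisfies~\eqref{eqn:small}. The substitution $f(x)\mapsto\kappa^df(x/\kappa)$ changes $X_D(h)$ into $\chi(\kappa)^RX_{\kappa D}(h/\kappa)$. So we may assume~\eqref{eqn:small}, provided that we replace each $h_s$ by $\lambda h_s$ with $\lambda=1/\kappa$. Let $T=\{1,\dots,k\}$. By Lemmas~\ref{lem:uniform} and~\ref{lem:comparison}, $H^j_c(\A^d,\cF_{T,\lambda})$ vanishes for $j>2d-m+1$. By Deligne's theorem~\cite{Weil2}, the eigenvalues of Frobenius on $H^j_c$ have modulus at most $p^{(j+k)/2}$. The trace formula and~\eqref{eqn:betti} now bound the modulus of the expectation by $p^{-d-k/2}K^kp^{(2d-m+1+k)/2}$, as required.
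\end{proof}

It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:monodromy}]
Keep $p$ fixed, and let $q\to\infty$ through powers of $p$ such that $\F_q$ contains all $h_i$. Let $X_i$ be the analogue of $X_{D_i}(h_i)$ over $\F_q$, with $f$ a random monic polynomial of degree $w$. We claim that
\begin{equation}\label{eqn:moments}
\E\abs{X_i}^8\to24\qquad\text{and}\qquad\E\abs{X_iX_j}^2\to1\quad(i\ne j).
\end{equation}
Each moment is $q^{-\nu}$ times a sum over $x_1,\dots,x_{2\nu}\in\F_q$, with $\nu\le4$, of an additive character multiplied by $\E\prod_n\chi(f_{D^{(n)}}(x_n))$, where each $D^{(n)}$ is $D_i$ or $D_j$. Suppose that some point lies in an odd number of the sets $x_n+D^{(n)}$. Then the product is a nontrivial Dirichlet character of $f$ to a modulus of degree at most $8r$, and its mean is $O(q^{-w/2})$ by Weil's Riemann hypothesis. These terms contribute $O(q^{\nu-w/2})=o(1)$.

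In the other terms the mean is $1+O(1/q)$, and no coset of $\F_p$ contains exactly one $x_n$. Apart from $O_p(q^{\nu-1})$ tuples, the $x_n$ then lie in pairs in $\nu$ distinct cosets. For each pair $\{n,n'\}$ we have $x_n+D^{(n)}=x_{n'}+D^{(n')}$, which forces $D^{(n)}=D^{(n')}$ and $x_n=x_{n'}$. After summing the additive character, only the pairings of each factor with a conjugate of itself survive. This proves~\eqref{eqn:moments}.

Let $\Gamma$ be the geometric monodromy group and $V_i$ its representation on $\cV_{D_i,h_i}$. By purity, $\Gamma$ is reductive~\cite{Weil2}. By the trace formula, the upper limit of each moment is the dimension of the space of $\Gamma$-invariants in the corresponding tensor product. Hence $\dim\operatorname{End}_\Gamma(V_i^{\otimes4})=24$, and $V_i\otimes V_j$ and $V_i\otimes V_j^\vee$ are irreducible for $i\ne j$.

A theorem of Guralnick and Tiep~\cite[Theorem~1.4]{GT} states that, if $\dim V\ge5$, then a closed subgroup of $\mathrm{GL}(V)$ with reductive identity component and a $24$-dimensional commutant on $V^{\otimes4}$ contains $\mathrm{SL}(V)$. So the image of $\Gamma$ in $\mathrm{GL}(V_i)$ contains $\mathrm{SL}(V_i)$. By the irreducibility, $V_i$ is not a twist of $V_j$ or $V_j^\vee$ by a character. These are the hypotheses of the Goursat--Kolchin--Ribet criterion~\cite[Proposition~1.8.2]{Katz}, whose conclusion is that $\Gamma\supseteq\prod\mathrm{SL}(V_i)$.
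\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
The variety $Z=Z_{w,T}$, the Kummer sheaf $\cL$, and the function $W$ are defined over $\Z_{(p)}$. Over either of the fields $\C$ and $\Fb_p$, consider the complex $\cK=(RW_!\cL)^{\fS_w}$ on $\A^1$ and its perverse cohomology sheaves $P^j$. For a general point $v\in\A^1$, let $\Phi(\cK)$ be the cone of the Gysin map $\cK_v[-2]\to R\Gamma_c(\A^1,\cK)$, ignoring Tate twists.

If $P$ is perverse on $\A^1$, then $H^*_c(\A^1,P)$ lies in degrees $0$ and $1$, while $P_v[-2]$ lies in degree $1$ and maps onto $H^1_c(\A^1,P)$. So $\Phi(P)$ lies in degree $0$. By the Grothendieck--Ogg--Shafarevich formula, its dimension is a sum of nonnegative local terms. These all vanish exactly when $P$ is lisse on $\A^1$ and tame at infinity, that is, when $P$ is constant. Hence, over both fields,
\begin{equation}\label{eqn:constant}
H^j\Phi(\cK)=0\quad\text{if and only if}\quad\text{$P^j$ is constant}.
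\end{equation}

We next show that $\dim H^j\Phi(\cK)$ is the same over both fields. By Verdier duality and generic base change, this space is dual to the relative cohomology $H^{2\dim Z-j}(Z,Z\cap\{W=v\};\cL)^{\fS_w}$. A set of hyperplanes $x_s+u=t_l$ is a bipartite multigraph on the coordinates, with edges marked by elements of $D$. The rank of its linear parts depends only on the graph. Its intersection is nonempty exactly when the alternating sum of the marks vanishes on every cycle, and by~\eqref{eqn:small} these sums have modulus less than $p$. The form $W$ is in the span of the linear parts exactly when the sum of the $h_s$ vanishes on every component of the graph, and these sums also have modulus less than $p$. So all these conditions are the same over $\Q$ and over $\F_p$.

Let $v_1,\dots,v_n\in\Z$ be the values of $W$ on those intersections on which it is constant, and let $S=\operatorname{Spec}\Z_{(p)}[v,1/\prod(v-v_i)]$. Our hyperplanes, together with $\{W=v\}$ and the hyperplane at infinity, have the same intersection lattice at all points of $S$. Blowing up their intersections in order of increasing dimension gives smooth compactifications of $Z$ and of $Z\cap\{W=v\}$ over $S$, with relative normal crossing boundaries. The sheaf $\cL$ is tame, since $p$ is odd. Its higher direct images from both spaces to $S$ are therefore lisse and commute with base change~\cite[Th.~finitude, Appendice]{SGA}. The restriction map between them is equivariant and has constant rank on invariants, since $S$ is connected. This proves the equality of dimensions.

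Over $\C$, the complex $\cK$ is constant on the half-plane $\{\re v<c\}$ for sufficiently negative $c$, so that $\Phi(\cK)=R\Gamma_c(\{\re v\ge c\},\cK)$. Put $N=2w+\abs T$. From~\eqref{eqn:homology} and~\eqref{eqn:constant} we conclude that
\begin{equation}\label{eqn:criterion}
H_i(B_{w,T})=0\quad\text{if and only if}\quad\text{$P^{N-i}$ is constant over $\Fb_p$}.
\end{equation}

Now work over $\Fb_p$. The quotient of $(t_1,\dots,t_w)$ by $\fS_w$ is the polynomial $f=\prod(x-t_l)$, and $\Delta=\prod_sf_D(x_s)$. The K\"unneth formula gives
\[
H^j_c(\A^w,\cF_{T,\lambda})=H_c^{j+\abs T}(\A^1,\cK\otimes\cL_{\psi(\lambda v)}).
\]
This space has a filtration with the two quotients
\[
H^0_c(\A^1,P^{j+\abs T}\otimes\cL_{\psi(\lambda v)})\quad\text{and}\quad H^1_c(\A^1,P^{j+\abs T-1}\otimes\cL_{\psi(\lambda v)}).
\]
Such groups vanish for a constant sheaf, so~\eqref{eqn:criterion} gives (i). Under the hypothesis of (ii), the cases $j=2w$ and $j=2w+1$ show that $H^*_c(\A^1,P^N\otimes\cL_{\psi(\lambda v)})=0$ for all $\lambda\ne0$. So the Fourier transform of $P^N$ is supported at the origin. By Fourier inversion~\cite{Laumon2}, $P^N$ is constant, and~\eqref{eqn:criterion} gives~(ii).
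\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
(a) The pairs $(D,\lambda h_s)$ are unrelated. By Lemma~\ref{lem:monodromy}, the restriction of $\cF_{T,\lambda}$ to a dense open subset of $\A^9$ has no geometric coinvariants. So $H^{18}_c(\A^9,\cF_{T,\lambda})=0$, and Lemma~\ref{lem:comparison}(ii) applies.

(b) For $T=\emptyset$ the quotient is $\Q$ in weight $0$, so let $T\ne\emptyset$. Then $(B/B\sigma)_{w,T}$ is spanned by the words whose last letter has a nonempty label. These correspond to the admissible cells in the closed set
\[
Y=\{\im t_l\le\max\nolimits_s\im x_s\text{ for all $l$}\}.
\]
By~\eqref{eqn:halfspace} it is enough to show that $H^j_c(Y\cap\{\re W\ge c\},\cL)=0$ for $j>w+2\abs T$. Project to $x\in\C^T$. Each nonempty fibre is the $w$-th power of a punctured closed half-plane, and $\cL$ restricts to an external tensor power. A connected surface with nonempty boundary has no $H^2_c$ with coefficients in any local system. So the fibres have no compactly supported cohomology above degree $w$, and the base has real dimension $2\abs T$.

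(c) Project $Z_{w,T}\cap\{\re W\ge c\}$ to $x\in\C^T$. Now each nonempty fibre is the $w$-th power of the plane punctured at the points $x_s+u$. Call $x$ \emph{even} if every value occurs an even number of times among the $x_s$. If $x$ is not even, take a value of odd multiplicity with largest real part and add $\max D$. The result has odd multiplicity among the $x_s+u$, so the local system on the punctured plane is nontrivial and has no $H^2_c$. As in (b), such $x$ contribute only in degrees $j\le w+2\abs T$.

Partition the closed set of even $x$ into convex cells by prescribing the ordered levels and, within each level, the signs (possibly zero) of all $x_s+u-x_{s'}-u'$. The cohomology of the fibres is constant along each cell and vanishes above degree $2w$. As in~\eqref{eqn:halfspace}, for sufficiently negative $c$, only cells on which $\re W$ is bounded below contribute. A level can be translated horizontally, so in such a cell the $h_s$ sum to zero on each level. Levels have even size, and size two is impossible because $h_s\ne-h_{s'}$. The cell thus has at most $\abs T/4$ levels and at most $\abs T/2$ distinct coordinates, and its dimension is at most $3\abs T/4$. So even $x$ contribute only in degrees $j\le2w+3\abs T/4$. Now apply~\eqref{eqn:homology}.
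\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $I$ be the sum of the $B_{w,T}$ with $\abs T>4m$. Splitting off the first letter of each word, we see that $J=\bigoplus_bG_b\otimes I$ is a subcomplex of $I$. Put $Q=I/J$. We filter $J$ and $Q$ by the weight $b$ of the first letter, which $\partial$ does not increase. On the graded pieces, $\partial$ acts only on the rest of the word. By Lemma~\ref{lem:three}(c),
\begin{equation}\label{eqn:eventual}
H_i(I_w)=0\quad\text{for $i\le m$ and all sufficiently large $w$}.
\end{equation}
A letter of weight $b$ has degree $b-1$, so the filtration shows that~\eqref{eqn:eventual} also holds for $J$. By the long exact sequence it holds for $Q$ as well.

We first make this uniform for $Q$. Right multiplication by $\sigma$ is an injective chain map of $Q$. The graded pieces of $(Q/Q\sigma)_w$ are sums of complexes $G_{b,T'}\otimes(B/B\sigma)_{w-b,T''}$ with $\abs{T''}\le4m$. By Lemma~\ref{lem:three}(b), they have no homology in degrees below $(b-1)+(w-b-4m)=w-4m-1$. Therefore $H_i(Q_w)\to H_i(Q_{w+1})$ is injective for $w\ge4m+i+2$. It follows that $H_i(Q_w)=0$ for $i\le m$ and $w\ge5m+2$, and hence that
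\begin{equation}\label{eqn:JI}
H_i(J_w)\to H_i(I_w)\quad\text{is bijective for $i<m$ and $w\ge5m+2$}.
\end{equation}

We now prove by induction on $i<m$ that
\begin{equation}\label{eqn:induction}
H_i(I_w)=0\quad\text{for $w\ge5m+10+11i$}.
\end{equation}
This implies the lemma. Put $M_w=H_i(I_w)$ and $w_0=5m+2+11i$, and let $w\ge w_0$. The spectral sequence of the filtered complex $J_w$ starts with the terms $G_b\otimes H_j(I_{w-b})$, in total degree $b-1+j$. If $j<i$ and the total degree is at most $i+1$, then
\[
w-b\ge5m+10i+j\ge5m+10+11j,
\]
so the term vanishes by the induction hypothesis. Hence $H_i(J_w)$ is the cokernel of the first differential into $G_1\otimes M_{w-1}$. By~\eqref{eqn:JI} we obtain an exact sequence
\begin{equation}\label{eqn:presentation}
G_2\otimes M_{w-2}\xrightarrow{\ \delta\ }G_1\otimes M_{w-1}\longrightarrow M_w\longrightarrow0\qquad(w\ge w_0).
\end{equation}
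The second map is left multiplication, and $\delta(g\otimes z)=\sum g'\otimes g''z$ if $\partial g=\sum g'g''$.

For $w\ge w_0+7$, eight applications of~\eqref{eqn:presentation} give $M_w=G_1^8M_{w-8}$. By Lemma~\ref{lem:three}(a), a product of nine letters of weight $1$ is a boundary if its label is nonempty. So every letter of weight $1$ with nonempty label annihilates $M_w$ for $w\ge w_0+7$.

Let $w\ge w_0+9$, and let $\rho$ be the projection of $G_1\otimes M_{w-1}$ onto its summand $\sigma\otimes M_{w-1}$. A letter $g$ of weight $2$ has a nonempty label. So in every term of $\partial g$ with $g'=\sigma$, the letter $g''$ has a nonempty label and annihilates $M_{w-2}$. Thus $\rho\delta=0$. If $z\in M_{w-1}$ and $\sigma z=0$, then $\sigma\otimes z$ lies in the image of $\delta$, and applying $\rho$ gives $z=0$. We have shown that $M_w$ embeds in $M_{w+1}$ for all $w\ge w_0+8$. Together with~\eqref{eqn:eventual}, this proves~\eqref{eqn:induction}.
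\end{proof}

\section{Convergence in probability}\label{sec:lower}

In this section $d$ is even and $d>32(r+1)$. To match Theorem~\ref{thm:upper}, we find a set $D$ for which the low frequencies in~\eqref{eqn:truncation} are nearly as large as Weil's bound allows and have the right arguments. Let $\tau=\tau(f,D)\in\F_p$ be the mean of the $R$ roots of $f_D$, and put
\[
Y_D(h)=\psi(-h\tau)X_D(h).
\]

\begin{lemma}\label{lem:equidistribution}
Let $p$ be large and let $(D_i,h_i)$ be unrelated pairs with $h_i\in\F_p^*$. Let $\Theta_i$ be independent Haar distributed elements of $\mathrm{SU}(R)$. The expectation of a monomial of degree $k$ in the $Y_{D_i}(h_i)$ and their conjugates differs by at most $K^kp^{-1/2}$ from that of the same monomial in the $\operatorname{tr}\Theta_i$ and their conjugates.
\end{lemma}

\begin{proof}
We first compute the determinant of Frobenius on $\cV_{D,h}$ at a polynomial $f$ over $\F_q$ for which $F=f_D$ is squarefree. Since $R$ is even, this determinant is the coefficient of $z^R$ in the associated $L$-function. That coefficient is
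\[
\sum_g\chi(Ng)\,\psi(h\,s(g)),
\]
where $g$ runs through the monic polynomials of degree $R$, the element $s(g)$ is the sum of the roots of $g$, and $Ng=\prod_{F(y)=0}g(y)$. Write $g=F+g_0$, and let $c$ be the coefficient of $x^{R-1}$ in $g_0$, so that $s(g)=R\tau-c$.

The character $\chi\circ N$ modulo $F$ is nontrivial, and it is trivial on nonzero constants. Hence the sum of $\chi(Ng_0)$ has the same value $\beta$ for every $c\ne0$, and it has the value $-(q-1)\beta$ for $c=0$. The determinant is thus $-q\beta\psi(hR\tau)$. Here $\beta$ is the coefficient of $z^{R-1}$ in the $L$-function of $\chi\circ N$. That $L$-function is $1-z$ times the numerator of the zeta function of the curve $y^2=F(x)$, which has genus $R/2-1$. So $\beta=-q^{R/2-1}$, and the determinant equals $q^{R/2}\psi(hR\tau)$.

It follows that $\cV_{D,h}\otimes\cL_{\psi(-h\tau)}(1/2)$, whose trace function is $-Y_D(h)$, has trivial determinant where $f_D$ is squarefree. Replacing $h$ by $-h$ gives its dual there. By Lemma~\ref{lem:monodromy}, the geometric and arithmetic monodromy groups of the sum of these sheaves both equal $\prod\mathrm{SL}_R$. Apply the trace formula to the tensor product that corresponds to the monomial. The term $H^{2d}_c$ gives the Haar expectation, the signs being immaterial because $-1\in\mathrm{SU}(R)$. By~\eqref{eqn:betti} and Deligne's theorem, the other terms contribute at most $K^kp^{-1/2}$.
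\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper}, only the lower bound remains. Fix $0<\e<1$ and put
\[
L=\lfloor(\log p)^{1-\e}\rfloor,\quad\gamma=\sqrt2-1,\quad c_h=\frac{\abs{\sin\pi h\gamma}}h,\quad c=\sum_{h=1}^Lc_h.
\]
Since $\gamma$ is irrational, $c\sim(2/\pi)\log L$. Fix a set $D_0$ of $r-2$ integers in $(p/40,p/20)$, and let $\mathcal D$ consist of the sets
\[
D_0\cup\{u,\lfloor p/10\rfloor-u\}\qquad(0\le u<p/40).
\]
They have different diameters, so no two are translates modulo $p$. They have the same sum, so $\tau(f,D)$ does not depend on $D\in\mathcal D$.

Let $\xi$ be the real part of the trace of a Haar distributed element of $\mathrm{SU}(R)$. The largest point of its support is $R$. So there is a polynomial $P(y)$, a positive multiple of a large power of $R+y$, such that
\[
\E[P(\xi)]=1\quad\text{and}\quad\eta:=\E[(\xi-R+\e)P(\xi)]>0.
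\]
Fix $\nu\in\{0,\dots,R-1\}$ and define
\begin{gather*}
\omega_h=\operatorname{sgn}(\sin\pi h\gamma)\,e(-h\nu/R),\qquad\xi_{D,h}=\re(\omega_hY_D(h)),\\
U_D=\frac1c\sum_{h=1}^Lc_h(\xi_{D,h}-R+\e)\;\prod_{h=1}^LP(\xi_{D,h}).
\end{gather*}
Each $\omega_h$ is an $R$-th root of unity, so multiplication by $\omega_h$ preserves the Haar measure on $\mathrm{SU}(R)$. Moreover $U_D$ is a polynomial of degree $O(L)$ in the $Y_D(h)$ and their conjugates, and the moduli of its coefficients sum to at most $e^{O(L)}=p^{o(1)}$. Thus $\abs{U_D}\le p^{o(1)}$, and Lemma~\ref{lem:equidistribution} gives, for distinct $D,D'\in\mathcal D$,
\[
\E[U_D]=\eta+O(p^{-1/3}),\qquad\E[U_DU_{D'}]=\eta^2+O(p^{-1/3}).
\]
By Chebyshev's inequality, the average of $U_D$ over $\mathcal D$ is positive with probability $1-O(p^{-1/3})$. Since $P\ge0$ on $[-R,R]$, it follows that, with probability tending to $1$, for every $\nu$ there exists $D\in\mathcal D$ with
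\begin{equation}\label{eqn:aligned}
\sum_{h=1}^Lc_h\xi_{D,h}>(R-\e)c.
\end{equation}

Let $f$ have this property and the property in Lemma~\ref{lem:truncation}. Choose $\nu$ and $\mu\in[1/4,1/4+1/R]$ such that $\mu\equiv\tau/p+\nu/R\pmod1$, and then choose $D$ satisfying~\eqref{eqn:aligned}. For $h\le L$ we have
\[
\frac{\sin(\pi h\gamma)}h\re\big(X_D(h)e(-h\mu)\big)=c_h\xi_{D,h}.
\]
Let $a$ and $b$ be the integers nearest to $p(\mu-\gamma/2)$ and $p(\mu+\gamma/2)$. This rounding changes the right hand side of~\eqref{eqn:truncation} by $O(L_0/p)$. Since $0<a<b<p/2$ and $D\subseteq[0,p/10]$, the sum over $a<j\le b$ with the shifts $D$ occurs in the definition of $C_r$. Therefore
\begin{align*}
\frac{C_r(A_p(f))}{\sqrt p}&\ge\frac2\pi\bigg((R-\e)c-R\sum_{L<h\le L_0}\frac1h\bigg)-O(1)\\
&=\Big(\frac4{\pi^2}(R-\e)(1-\e)-\frac{4R\e}\pi+o(1)\Big)\log\log p.
\end{align*}
Since $\e$ is arbitrary, this completes the proof.
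\end{proof}

\section{Minimum values}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:minupper}]
Let $d=32r+33$ and let $p$ be the least prime with $p\ge n$, so that $p\sim n$. By Theorem~\ref{thm:upper} and the union bound, for every $\e>0$ and all large $n$ there is a single polynomial $f$ of degree $d$ with
\[
C_k(A_p(f))\le(4dk/\pi^2+\e)\sqrt p\,\log\log p\quad\text{for $2\le k\le r$}.
\]
Let $A_n$ consist of the first $n$ terms of $A_p(f)$. Truncation does not increase the correlation measures, and $4d/\pi^2<13(r+2)$.
\end{proof}

For Theorem~\ref{thm:minlower} we use a moment argument in the spirit of Welch~\cite{Welch} and Sidelnikov~\cite{Sidelnikov}. When only one order is allowed, the terms that their arguments discard are no longer nonnegative. Lemma~\ref{lem:symmetric} shows that they are nearly so.

\begin{proof}[Proof of Theorem~\ref{thm:minlower}]
Put $\ell=\lfloor n/2\rfloor$ and $k=\lfloor r/4\rfloor$, so that $r\le2^{-24}\ell$ and $k\ge r/8$. For an $r$-element subset $D$ of $\{0,\dots,\ell-1\}$, let $S_D=\sum_{j=1}^\ell\prod_{u\in D}a_{j+u}$. Then $\abs{S_D}\le C_r(A_n)$ and
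\[
\sum_DS_D^{2k}=\sum_{j_1,\dots,j_{2k}=1}^\ell E_r(y_0,\dots,y_{\ell-1}),\quad\text{where}\quad y_u=\prod_{i=1}^{2k}a_{j_i+u}.
\]
If every value among $j_1,\dots,j_{2k}$ occurs exactly twice, then all $y_u$ equal $1$ and $E_r=\binom\ell r$. The number of such tuples is $\binom\ell k(2k)!/2^k\ge(k\ell/4)^k$. For every other tuple, Lemma~\ref{lem:symmetric} with $\theta=\sqrt{8r\ell}$ and the bound $r!\binom\ell r\ge(\ell/2)^r$ give
\[
\frac{E_r}{\binom\ell r}\ge-\Big(\frac{512r}\ell\Big)^{r/2}\ge-\Big(\frac{512r}\ell\Big)^{2k}\ge-\Big(\frac k{8\ell}\Big)^k.
\]
Consequently
\[
C_r(A_n)^{2k}\ge(k\ell/4)^k-(k\ell/8)^k\ge(k\ell/8)^k,
\]
and so $C_r(A_n)\ge\sqrt{r\ell}/8\ge\sqrt{rn}/12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMMR1}
N.~Alon, Y.~Kohayakawa, C.~Mauduit, C.~G. Moreira, and V.~R\"odl, \emph{Measures of pseudorandomness for finite sequences: minimal values}, Combin. Probab. Comput. \textbf{15} (2006), 1--29.

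\bibitem{AKMMR2}
N.~Alon, Y.~Kohayakawa, C.~Mauduit, C.~G. Moreira, and V.~R\"odl, \emph{Measures of pseudorandomness for finite sequences: typical values}, Proc. London Math. Soc. \textbf{95} (2007), 778--812.

\bibitem{ABL}
P.~Autissier, D.~Bonolis, and Y.~Lamzouri, \emph{The distribution of the maximum of partial sums of Kloosterman sums and other trace functions}, Compos. Math. \textbf{157} (2021), 1610--1651.

\bibitem{SGA}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Weil2}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{ES}
J.~S. Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem{ETW}
J.~S. Ellenberg, T.~Tran, and C.~Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

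\bibitem{EVW}
J.~S. Ellenberg, A.~Venkatesh, and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.

\bibitem{FN}
R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{GY}
P.~Gopalan and A.~Yehudayoff, \emph{Concentration for limited independence via inequalities for the elementary symmetric polynomials}, Theory Comput. \textbf{16} (2020).

\bibitem{GMS}
L.~Goubin, C.~Mauduit, and A.~S\'ark\"ozy, \emph{Construction of large families of pseudorandom binary sequences}, J. Number Theory \textbf{106} (2004), 56--69.

\bibitem{GT}
R.~M. Guralnick and P.~H. Tiep, \emph{Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory \textbf{9} (2005), 138--208.

\bibitem{Kasugai}
Y.~Kasugai, \emph{A square-root bound for the peak sidelobe level of binary sequences}, arXiv:2612.28471.

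\bibitem{Katz}
N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem{KS}
E.~Kowalski and W.~Sawin, \emph{Kloosterman paths and the shape of exponential sums}, Compos. Math. \textbf{152} (2016), 1489--1516.

\bibitem{Laumon1}
G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem{Laumon2}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{Ma}
Z.~Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\mathbb{F}_q[t]$}, arXiv:2606.26440.

\bibitem{MS}
C.~Mauduit and A.~S\'ark\"ozy, \emph{On finite pseudorandom binary sequences I: Measure of pseudorandomness, the Legendre symbol}, Acta Arith. \textbf{82} (1997), 365--377.

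\bibitem{MPPRW}
J.~Miller, P.~Patzt, D.~Petersen, and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem{Sawin}
W.~Sawin (mis en forme par A.~Forey, J.~Fres\'an, and E.~Kowalski), \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

\bibitem{Schmidt}
K.-U. Schmidt, \emph{The correlation measures of finite sequences: limiting distributions and minimum values}, Trans. Amer. Math. Soc. \textbf{369} (2017), 429--446; arXiv:1404.0172.

\bibitem{Sidelnikov}
V.~M. Sidelnikov, \emph{On mutual correlation of sequences}, Soviet Math. Dokl. \textbf{12} (1971), 197--201.

\bibitem{Welch}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
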